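\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}{Remark}

\newcommand\CC{\mathbb C}
\newcommand\fn{\mathfrak n}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\Rect{\mathsf R}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\SO{\operatorname{SO}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\dimv{\operatorname{\underline{dim}}}

\begin{document}

\title{Unwinnable root games in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Purbhoo's root game is a combinatorial sufficient condition for a Schubert
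intersection number to be nonzero. He asked whether it is also necessary for
the flag varieties of $\SL_n$. We show that it is not, for any $n\geq 20$, by
giving three explicit permutations. The proof locates the zero divisor of the
transversality determinant by means of two consecutive levels in the
preprojective component of the quiver $\tilde E_6$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex semisimple group, $B$ a Borel subgroup and $W$ the Weyl
group. To $w\in W$ corresponds a Schubert class $\sigma^w$ of codimension
$\ell(w)$ in $G/B$. If the lengths of $w_1,\dots,w_s$ add up to $\dim G/B$, the
intersection number
$$
c(w_1,\dots,w_s)=\int_{G/B}\sigma^{w_1}\cdots\sigma^{w_s}
$$
is a nonnegative integer. For $s=3$ these numbers are the structure constants
of the cohomology ring. The \emph{vanishing problem} asks which of them are
zero.

In \cite{Pur06}, Purbhoo attached to $(w_1,\dots,w_s)$ a one player game, the
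\emph{root game}. Its board is the set of positive roots, and a token labelled
$k$ is placed on each inversion of $w_k$. The player may cut the board into
regions, and may slide the tokens of one label inside a region. The aim is to
end with exactly one token on each root. The rules are recalled in
Section~\ref{sec:game}.

\begin{theo}\cite{Pur06}\label{th:purbhoo}
If the root game of $(w_1,\dots,w_s)$ can be won, then $c(w_1,\dots,w_s)\neq0$.
\end{theo}

Purbhoo found that the converse fails for $\SO_8$, and left it as a question
for $\SL_n$. There is evidence for it in this case. For $s=3$ he verified it by
an exhaustive computer search up to $n=7$ \cite{Pur06}, and he proved that the
game, suitably set up, detects every nonzero intersection number of a
Grassmannian \cite{Pur07}. A positive answer would give a simple combinatorial
rule for the vanishing problem on all flag varieties of type $A$.

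Several other approaches to the vanishing problem are known. Descent cycling
\cite{Knu01} and the test of St.~Dizier and Yong \cite{SY22} give partialcombinatorial criteria, and there are recursive criteria for cominuscule flag
varieties \cite{Bel06,PS08}. Pak and Robichaux \cite{PR25} decide vanishing in
probabilistic polynomial time, starting from the same linear algebra as the
root game. None of these results says whether the game itself is complete, and
to our knowledge the question has remained open. We answer it.

\begin{theo}\label{th:main}
Consider the following elements of $S_{20}$, in one line notation:
\begin{align*}
w_1&=[3,2,1,10,5,4,16,17,18,12,11,7,6,20,19,13,15,14,9,8],\\
w_2&=[1,2,3,16,17,18,10,4,5,11,12,19,20,6,7,13,8,9,14,15],\\
w_3&=[16,17,18,1,2,3,4,10,5,11,12,6,7,8,9,13,14,15,19,20].
\end{align*}
Then $c(w_1,w_2,w_3)\neq0$, and the root game of $(w_1,w_2,w_3)$ cannot be
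won. It still cannot be won if the player is allowed to merge labels.
\end{theo}

This intersection number is in fact $1$, see Remark~\ref{rem:one}. The example
passes from a Levi subgroup to the ambient group.

\begin{coro}\label{cor:levi}
If the Dynkin diagram of $G$ contains a diagram of type $A_{19}$, then the
converse of Theorem~\ref{th:purbhoo} is false for $s=3$, with or without
merging. In particular it is false for $\SL_n$ and for $\Sp_{2n}$ whenever
$n\geq20$.
\end{coro}

Let us describe the mechanism. An intersection number is nonzero when a certain
determinant, the Jacobian of the incidence map of the Schubert problem, is not
identically zero. This determinant is defined on an orbit of $B^s$ in a product
of Grassmannians. Cutting the board factors it, and sliding tokens replaces the
orbit by an orbit in its boundary. The player is therefore stuck on a region
that cannot be cut and whose determinant vanishes on the whole boundary.

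We find such a region in the form of a rectangle. There the determinant is
Schofield's semi-invariant \cite{Sch91}, which detects the morphisms between
two representations $V$ and $V'$ of a star shaped quiver. This link between
Schubert calculus and quivers comes from \cite{DW00,Bel06}. We choose the
dimension vectors so that the determinant is nonzero only when both $V$ and
$V'$ lie in open orbits. We then arrange the tokens outside the rectangle so
that $V$ and $V'$ come from generically finite incidence maps, of the kind used
in \cite{BK06,Res10}. The boundary of the source of such a map is too small to
meet an open orbit, so the determinant vanishes on it.

All the verifications are done by hand. We do not determine the smallest $n$
for which the converse fails with three permutations: it lies between $8$ and
$20$. With four permutations and no merging, Section~\ref{sec:four} gives a
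counterexample for $n=11$.

\section{Main results}

\subsection{Notation}

We work with $\GL_n$. Let $B$ be the group of upper triangular matrices, $T$
the diagonal torus and $\fn$ the space of strictly upper triangular matrices.
The positive root $\epsilon_i-\epsilon_j$, for $i<j$, is called the
\emph{square} $(i,j)$. Its root vector is the elementary matrix $E_{ij}$. The
square $(i,j)$ is an \emph{inversion} of a permutation $w$ if $w(i)>w(j)$. We
use the same word when $w$ is any sequence of $n$ integers.

An \emph{ideal} is a set of squares which, with $(i,j)$, contains all the
$(i',j')$ such that $i'\leq i$ and $j'\geq j$. Equivalently, its root vectors
span a $B$-submodule of $\fn$. If $R=A\setminus A'$ for two ideals
$A'\subset A$, we denote by $\fn_R$ the corresponding subquotient of $\fn$. It
is a $B$-module with basis $(E_\alpha)_{\alpha\in R}$.

\subsection{The root game}\label{sec:game}

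A \emph{position} consists of a partition of the squares into \emph{regions},
and of tokens with labels in $\{1,\dots,s\}$ placed on the squares. A square
carries at most one token of each label. In the initial position of
$(w_1,\dots,w_s)$ there is a single region, and the tokens labelled $k$ are on
the inversions of $w_k$. Two operations may be performed, in any order and any
number of times.
\begin{itemize}
\item \emph{Splitting.} Choose an ideal $A$ and replace a region $R$ by
$R\cap A$ and $R\setminus A$.
\item \emph{Moving.} Choose a label $k$, a positive root $\beta$ and a region
$R$. For every pair of squares $\alpha,\alpha+\beta$ of $R$ such that $\alpha$
carries a token labelled $k$ and $\alpha+\beta$ does not, transfer this token
from $\alpha$ to $\alpha+\beta$.
\end{itemize}
The game is \emph{won} when each square carries exactly one token. The game
\emph{with merging} has a third operation.
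\begin{itemize}
\item \emph{Merging.} Choose a region, and two labels that share no square of
this region. Replace the second label by the first throughout the region.
\end{itemize}
Every region is a difference of two ideals. The \emph{excess} of a set of
squares is the number of tokens it carries minus its cardinality. A set of
excess zero is \emph{balanced}.

\subsection{Schubert problems defined by words}

Fix $m\geq1$, an integer $0<p<n$ and $s$ words
$x_1,\dots,x_s\in\{0,\dots,m\}^n$. The intervals $\{1,\dots,p\}$ and
$\{p+1,\dots,n\}$ are the two \emph{halves}. A \emph{block} is a maximal
subinterval of a half on which each of the $s$ words is constant. The
\emph{rectangle} is the ideal
$$
\Rect=\{(i,j)\,:\,i\leq p<j\}.
$$

For $k\geq2$, let $w_k$ be the permutation with the same inversions as $x_k$.
It is obtained by numbering the letters $0$ from left to right, then the
letters $1$, and so on. Define $w_1$ in the same way, and then reverse its
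values inside each block. Thus the inversions of $w_1$ are those of $x_1$
together with the pairs contained in a block.

Let $\Gamma$ be the star shaped quiver with $s$ arms of $m$ vertices each, all
arrows pointing towards an additional central vertex. We assume that $\Gamma$
is not a Dynkin quiver. Write $\CC^n=U\oplus U'$, where $U$ and $U'$ are spanned
by the basis vectors $e_i$ of the first and of the second half. The word $x_k$
defines a flag $F_k$ of $U$ by
$$
F_k^d=\operatorname{Span}(e_i\,:\,i\leq p,\ x_k(i)\geq d),\qquad 0\leq d\leq m,
$$
and in the same way a flag $F'_k$ of $U'$. A vector space with $s$ such flags
is a representation of $\Gamma$. We denote by $\mathbf d$ and $\mathbf d'$ the
dimension vectors of $(F_1,\dots,F_s)$ and $(F'_1,\dots,F'_s)$.

\subsection{An obstruction}

The indecomposable preprojective representations of $\Gamma$ are arranged in
levels $t=0,1,2,\dots$, see Section~\ref{sec:preproj}. Let $M_t$ be the direct
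sum of those of level $t$.

\begin{theo}\label{th:obstruction}
Assume that:
\begin{enumerate}[\rm(a)]
\item any square $(i,j)$ with $i$ and $j$ in different blocks of the same half
is an inversion of exactly one of the words $x_k$;
\item $\mathbf d=\dimv M_{t+1}$ and $\mathbf d'=\dimv M_t$ for some $t\geq m$;
\item in the initial position $\Rect$ is balanced, it has an empty square, and
no ideal $A$ with $\emptyset\neq A\subsetneq\Rect$ is balanced.
\end{enumerate}
Then $c(w_1,\dots,w_s)\neq0$ and the root game cannot be won. If moreover any
two labels share a square of $\Rect$ in the initial position, then the game
with merging cannot be won either.
\end{theo}

By (a) and the definition of $w_1$, each square outside $\Rect$ carries exactly
one token. By (c), the lengths of the $w_k$ therefore add up to $\binom n2$.

Theorem~\ref{th:obstruction} is proved in Section~\ref{sec:proofs}. The main
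step is Proposition~\ref{prop:boundary}. It excludes every degeneration of the
position on $\Rect$ inside its orbit closure, whether or not this degeneration
comes from a move.

\section{Preliminaries on transversality}

\subsection{Transverse positions}

Consider a position and a difference $R$ of two ideals. Let
$Q_k\subset\fn_R$ be spanned by the $E_\alpha$ such that $\alpha\in R$ carries
a token labelled $k$. We call the position \emph{transverse on $R$} if
\begin{equation}\label{eq:transverse}
b_1Q_1\oplus\cdots\oplus b_sQ_s=\fn_R
\end{equation}
for some $(b_1,\dots,b_s)\in B^s$. Condition \eqref{eq:transverse} is open, so
it then holds at a general point of the irreducible variety $B^s$.

In the initial position and for $\fn_R=\fn$, the space $Q_k$ is the conormal
space at the base point to a translated Schubert cell of class $\sigma^{w_k}$.
Kleiman's transversality theorem gives the following criterion, which holds for
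any $G$.

\begin{lemma}\cite{Pur06,BK06}\label{lem:criterion}
We have $c(w_1,\dots,w_s)\neq0$ if and only if the initial position is
transverse on the set of all squares.
\end{lemma}

The next lemma is the argument of \cite{Pur06} for Theorem~\ref{th:purbhoo}. We
repeat it because we need it for a part of the board and for an intermediate
position.

\begin{lemma}\label{lem:sound}
Let $R$ be a difference of two ideals.
\begin{enumerate}[\rm(i)]
\item If $A$ is an ideal, a position which is transverse on $R\cap A$ and on
$R\setminus A$ is transverse on $R$.
\item If a position on the board $R$, with a single region, can be won by
splitting, moving and merging, then it is transverse on $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), a general $(b_1,\dots,b_s)$ satisfies \eqref{eq:transverse} on both
parts. The sum map $\bigoplus_kb_kQ_k\to\fn_R$ then induces isomorphisms onto
the submodule $\fn_{R\cap A}$ and onto the quotient $\fn_{R\setminus A}$. Hence
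it is an isomorphism.

For (ii), the final position is transverse on each of its regions, with
$b_k=1$. We check that this property passes from a position to the preceding
one. For a splitting, this is (i). For the merging of $k$ and $l$, take
$b_l=b_k$.

Consider a move with label $k$ and root $\beta$ in a region $R'$. In
$\fn_{R'}$, the element $\exp(zE_\beta)$ sends $E_\alpha$ to
$E_\alpha\pm zE_{\alpha+\beta}$ if $\alpha+\beta\in R'$, and fixes it
otherwise. The pairs $\{\alpha,\alpha+\beta\}$ are disjoint. Thus the move
replaces $Q_k$ by
\begin{equation}\label{eq:limit}
\lim_{z\to\infty}\exp(zE_\beta)\,Q_k.
\end{equation}
If \eqref{eq:transverse} holds after the move, then it holds before the move
with $b_k\exp(zE_\beta)$ in place of $b_k$, for $z$ large.
\end{proof}

\subsection{Restricting a play}

\begin{lemma}\label{lem:restrict}
Let $A$ be an ideal which is balanced in the initial position. In a winning
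play, no token enters or leaves $A$. The play restricts to winning plays on $A$
and on its complement.
\end{lemma}

\begin{proof}
A token cannot leave an ideal. Since $A$ is balanced at the beginning and at
the end, no token enters it. So every token transferred by a move has both its
old and its new square in $A$, or both outside $A$. A move in a region $R$ has
therefore the same effect as the same move made separately in $R\cap A$ and in
$R\setminus A$. Splittings and mergings clearly restrict to the two parts.
\end{proof}

This proof applies without change to the root game of any root system.

\section{Preliminaries on quivers}

\subsection{The preprojective component}\label{sec:preproj}

We recall some standard facts, for which we refer to
\cite[Chapter~VIII]{ARS95}. Let $\delta(v)$ be the distance from the vertex $v$
to the centre of $\Gamma$, let $P_v$ be the indecomposable projective
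representation at $v$, and let $\tau$ be the Auslander--Reiten translation. The
dimension vector of $P_v$ is $1$ on the path from $v$ to the centre and $0$
elsewhere. For $r\geq0$, put
$$
M_{t,v}=\tau^{-r}P_v,\qquad t=\delta(v)+2r,
$$
and call $t$ the \emph{level} of this representation. As $\Gamma$ is not
Dynkin, the $M_{t,v}$ are nonzero, indecomposable and pairwise nonisomorphic.
They have only scalar endomorphisms. The almost split sequences give
\begin{equation}\label{eq:mesh}
\dimv M_{t+2,v}=\sum_{v'\text{ adjacent to }v}\dimv M_{t+1,v'}-\dimv M_{t,v}.
\end{equation}
An irreducible morphism between them raises the level by one, and any
noninvertible morphism between them is a sum of compositions of irreducible
ones. Hence
\begin{equation}\label{eq:hom}
\Hom(M_{t,v},M_{t',v'})=0\quad\text{if }t'\leq t\text{ and }(t,v)\neq(t',v').
\end{equation}
The Auslander--Reiten formula $\Ext^1(N,N')\simeq\Hom(N',\tau N)^*$ then gives
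\begin{equation}\label{eq:ext}
\Ext^1(M_{t,v},M_{t',v'})=0\quad\text{if }t'\geq t-1.
\end{equation}

\subsection{Two consecutive levels}

The following statement is an application of perpendicular categories, in the
sense of \cite{GL91,Sch91}.

\begin{prop}\label{prop:levels}
Let $t\geq m$. Let $V$ and $V'$ be representations of $\Gamma$ with the
dimension vectors of $M_{t+1}$ and $M_t$ respectively. Then
$$
\Hom(V,V')=0\quad\Longleftrightarrow\quad V\simeq M_{t+1}\text{ and }V'\simeq M_t.
$$
Moreover, $M_{t+1}$ and $M_t$ have dense open orbits in their representation
spaces.
\end{prop}

\begin{proof}
By \eqref{eq:ext}, the representation $M_t\oplus M_{t+1}$ has no
self-extensions. This gives the last assertion. By \eqref{eq:hom} we have
$\Hom(M_{t+1},M_t)=0$, which is the implication from right to left.

Since $t\geq m$, the representation $M_t\oplus M_{t+1}$ has one indecomposable
summand for each vertex of $\Gamma$. It is thus a tilting module, and its
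summands generate the bounded derived category \cite[Chapter~III]{Hap88}. Let
$\cV$ and $\cW$ be the triangulated subcategories generated by the summands of
$M_{t+1}$ and of $M_t$ respectively. Distinct summands of the same level have
neither morphisms nor extensions between them. So every object of $\cV$ is a
direct sum of shifts of summands of $M_{t+1}$, and likewise for $\cW$. We also
have $\Hom(\cV,\cW)=0$. The two subcategories therefore form a semiorthogonal
decomposition: each object $N$ fits in a triangle
$$
N_\cV\longrightarrow N\longrightarrow N_\cW\longrightarrow N_\cV[1],
\qquad N_\cV\in\cV,\quad N_\cW\in\cW.
$$
If $\Hom(N,\cW)=0$, applying $\Hom(-,N_\cW)$ shows that $N_\cW=0$, so that
$N\in\cV$. In the same way, $\Hom(\cV,N)=0$ implies $N\in\cW$.

Assume now that $\Hom(V,V')=0$. By semicontinuity and the density of the orbit
of $M_t$, we get $\Hom(V,M_t)=0$. The Euler form $\dim\Hom-\dim\Ext^1$ depends
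only on dimension vectors and vanishes on $(M_{t+1},M_t)$. Hence
$\Ext^1(V,M_t)=0$ as well, and $V\in\cV$. Thus $V$ is a direct sum of copies of
the summands of $M_{t+1}$. In particular it has no self-extensions, so its
orbit is dense and $V\simeq M_{t+1}$.

We now have $\Hom(M_{t+1},V')=0$, and $\Ext^1(M_{t+1},V')=0$ by the Euler form.
Thus $V'\in\cW$, and the same argument gives $V'\simeq M_t$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

In Sections~\ref{sec:incidence} to~\ref{sec:proofobs}, we assume (a), (b) and
(c) of Theorem~\ref{th:obstruction}.

\subsection{Two generically finite maps}\label{sec:incidence}

Let $X_k$ be the variety of flags of $U$ of the same type as $F_k$, and set
$X=X_1\times\cdots\times X_s$. In the representation space of dimension vector
$\mathbf d$, the representations with injective arrows form a nonempty open
set. By (b) and Proposition~\ref{prop:levels}, the points of $X$ which are
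isomorphic to $M_{t+1}$ therefore form a dense open $\GL(U)$-orbit $\Omega$.

Let $B_U\subset\GL(U)$ be the upper triangular group. Consider the product of
Schubert cells
$$
Z^\circ=B_UF_1\times\cdots\times B_UF_s\subset X
$$
and its closure $Z$. Define $X'$, $\Omega'$, $Z'^\circ$ and $Z'$ in the same
way from $U'$, the flags $F'_k$ and $M_t$.

\begin{lemma}\label{lem:incidence}
The orbit $\Omega$ meets $Z^\circ$ and does not meet $Z\setminus Z^\circ$. The
same holds for $\Omega'$, $Z'^\circ$ and $Z'$.
\end{lemma}

\begin{proof}
Let $P\supset B_U$ be the block upper triangular subgroup of $\GL(U)$ defined
by the blocks of the first half, and $\mathfrak p$ its Lie algebra. The block
diagonal subgroup fixes each $F_k$, because $x_k$ is constant on blocks. Hence
$PF_k=B_UF_k$, and both $Z^\circ$ and $Z$ are stable under $P$. We get an
incidence map
$$
\Pi\,:\,Y=\GL(U)\times^PZ\longrightarrow X,\qquad [g,z]\longmapsto gz.
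$$

The tangent space of $X_k$ at $F_k$ has a basis formed by the $E_{ji}$ with
$x_k(i)>x_k(j)$. Those with $j<i$ span the tangent space of $B_UF_k$. The
normal space to this cell has thus a basis indexed by the inversions of $x_k$
in the first half. On the other hand, $\mathfrak{gl}(U)/\mathfrak p$ has a
basis formed by the $E_{ji}$ with $i<j$ in different blocks. By (a), the
natural map from $\mathfrak{gl}(U)/\mathfrak p$ to the normal space of
$Z^\circ$ at $(F_1,\dots,F_s)$ is an isomorphism.

The tangent map of $\Pi$ at $[1,(F_1,\dots,F_s)]$ is therefore invertible. So
$\dim Y=\dim X$, and $\GL(U)\cdot Z^\circ$ is dense in $X$. It follows that
$\Omega$ meets $Z^\circ$. The variety $\GL(U)\times^P(Z\setminus Z^\circ)$ has
dimension less than $\dim X$. Its image is stable under $\GL(U)$, so it cannot
meet the open orbit. The proof for the second half is identical.
\end{proof}

\subsection{The determinant of the rectangle}

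We have $\fn_\Rect=\Hom(U',U)$, and $B$ acts on this space through its quotient
$B_U\times B_{U'}$. For flags $F\in X_k$ and $F'\in X'_k$, set $F^{m+1}=0$ and
$$
Q(F,F')=\{\varphi\in\Hom(U',U)\,:\,\varphi(F'^d)\subset F^{d+1}
\text{ for }0\leq d\leq m\}.
$$
This defines a $\GL(U)\times\GL(U')$-equivariant morphism from
$X_k\times X'_k$ to a Grassmannian of $\fn_\Rect$. The space $Q(F_k,F'_k)$ is
spanned by the $E_{ij}$ with $i\leq p<j$ and $x_k(i)>x_k(j)$. It is thus the
space $Q_k$ of the initial position on $\Rect$.

For the trace pairing, the annihilator of $Q_k$ in $\Hom(U,U')$ is spanned by
the $E_{ji}$ with $x_k(j)\geq x_k(i)$. So it consists of the maps sending
$F_k^d$ into $F_k'^d$ for all $d$. By equivariance, the annihilator of any
$Q(F,F')$ has the same description. For $V=(V_1,\dots,V_s)\in X$ and
$V'=(V'_1,\dots,V'_s)\in X'$, viewed as representations of $\Gamma$, we obtain
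\begin{equation}\label{eq:schofield}
\bigoplus_{k=1}^sQ(V_k,V'_k)=\fn_\Rect
\quad\Longleftrightarrow\quad\Hom(V,V')=0
\quad\Longleftrightarrow\quad(V,V')\in\Omega\times\Omega'.
\end{equation}
In the first equivalence we used that the dimensions of the $Q_k$ add up to
$\dim\fn_\Rect$, by (c). The second one is Proposition~\ref{prop:levels}.

\begin{prop}\label{prop:boundary}
Let $\mathcal O$ be the $B^s$-orbit of $(Q_1,\dots,Q_s)$ in a product of
Grassmannians of $\fn_\Rect$. Some point of $\mathcal O$ is a direct sum
decomposition of $\fn_\Rect$. No point of
$\overline{\mathcal O}\setminus\mathcal O$ is such a decomposition.
\end{prop}

\begin{proof}
The orbit $\mathcal O$ is the image of $Z^\circ\times Z'^\circ$. Its closure is
the image of the projective variety $Z\times Z'$. By
Lemma~\ref{lem:incidence}, the intersection of $Z\times Z'$ with
$\Omega\times\Omega'$ is nonempty and is contained in
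$Z^\circ\times Z'^\circ$. Both assertions now follow from
\eqref{eq:schofield}.
\end{proof}

\subsection{Proof of the obstruction}\label{sec:proofobs}

\begin{proof}[Proof of Theorem~\ref{th:obstruction}]
The initial position is transverse on $\Rect$ by
Proposition~\ref{prop:boundary}. It is transverse on the complement of $\Rect$,
where each square carries one token. Lemmas~\ref{lem:sound}(i)
and~\ref{lem:criterion} give $c(w_1,\dots,w_s)\neq0$.

Suppose that the game can be won. By Lemma~\ref{lem:restrict}, there is a
winning play on the board $\Rect$, starting with a single region. This play
changes the position, because $\Rect$ has an empty square. Consider the first
operation which does so.

If it is a splitting, it creates a region $A$ which is an ideal with
$\emptyset\neq A\subsetneq\Rect$. From then on no token enters or leaves $A$.
Hence $A$ is balanced in the initial position, contrary to (c).

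If it is a move, it replaces $(Q_1,\dots,Q_s)$ by a different $T^s$-fixed
point. This point lies in $\overline{\mathcal O}$ by \eqref{eq:limit}. An orbit
of $B^s$ contains at most one $T^s$-fixed point, since $T$ is its own
normalizer in $B$. So the new point lies in
$\overline{\mathcal O}\setminus\mathcal O$, and so does its whole orbit. By
Proposition~\ref{prop:boundary}, the new position is not transverse on $\Rect$.
By Lemma~\ref{lem:sound}(ii), it cannot be won.

Finally, if any two labels share a square of $\Rect$, the operation cannot be a
merging. In every case we have reached a contradiction.
\end{proof}

\subsection{The three permutations}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $s=3$, $m=2$, $n=20$ and $p=11$, so that $\Gamma$ has type $\tilde E_6$.
The permutations of the theorem are those defined by the words
$$
\setlength{\arraycolsep}{3.6pt}
\begin{array}{c|ccccccccccc|ccccccccc}
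i&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20\\ \hline
x_1&0&0&0&1&0&0&2&2&2&1&1&0&0&2&2&1&1&1&0&0\\
x_2&0&0&0&2&2&2&1&0&0&1&1&2&2&0&0&1&0&0&1&1\\
x_3&2&2&2&0&0&0&0&1&0&1&1&0&0&0&0&1&1&1&2&2
\end{array}
$$
We check the hypotheses of Theorem~\ref{th:obstruction}.

\medskip\noindent(a) Name each block by the values $x_1x_2x_3$ taken on it. For
a block (row) and a later block of the same half (column), the following tables
list all the $k$ such that $x_k$ is larger on the former than on the latter:
$$
\begin{array}{c|cccccc}
&120&020&210&201&200&111\\ \hline
002&3&3&3&3&3&3\\
120&&1&2&2&2&2\\
020&&&2&2&2&2\\
210&&&&2&2&1\\
201&&&&&3&1\\
200&&&&&&1
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
&200&111&101&012\\ \hline
020&2&2&2&2\\
200&&1&1&1\\
111&&&2&1\\
101&&&&1
\end{array}
$$
There is exactly one in each case.

\medskip\noindent(b) Write $(d_0,d_1,d_2)$ for the dimension vector with value
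$d_r$ at the vertices at distance $r$ from the centre. Counting letters gives
$\mathbf d=(11,6,3)$ and $\mathbf d'=(9,5,2)$. Let $\mathbf a_t$, $\mathbf b_t$
and $\mathbf c_t$ be the sums of the $\dimv M_{t,v}$ over the vertices at
distance $0$, $1$ and $2$ respectively. The projective representations give
$$
\mathbf a_0=(1,0,0),\qquad \mathbf b_1=(3,1,0),\qquad \mathbf c_2=(3,1,1).
$$
The relations \eqref{eq:mesh} become
$$
\mathbf a_{t+2}=\mathbf b_{t+1}-\mathbf a_t,\qquad
\mathbf b_{t+2}=3\mathbf a_{t+1}+\mathbf c_{t+1}-\mathbf b_t,\qquad
\mathbf c_{t+2}=\mathbf b_{t+1}-\mathbf c_t.
$$
We find successively
\begin{gather*}
\mathbf a_2=(2,1,0),\quad \mathbf b_3=(6,3,1),\quad
\mathbf a_4=(4,2,1),\quad \mathbf c_4=(3,2,0),\\
\mathbf b_5=(9,5,2),\quad \mathbf a_6=(5,3,1),\quad \mathbf c_6=(6,3,2).
\end{gather*}
Thus $\dimv M_5=\mathbf b_5=\mathbf d'$ and
$\dimv M_6=\mathbf a_6+\mathbf c_6=\mathbf d$.

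\medskip\noindent(c) The labels on the square $(i,j)$ of $\Rect$ are:
$$
\begin{array}{c|ccccc}
i\,\backslash\,j&12,13&14,15&16&17,18&19,20\\ \hline
1,2,3&3&3&3&3&\emptyset\\
4&1&2&2&2&\{1,2\}\\
5,6&\emptyset&2&2&2&2\\
7&1&2&1&\{1,2\}&1\\
8&\{1,3\}&3&1&1&1\\
9&1&\emptyset&1&1&1\\
10,11&\{1,3\}&\{2,3\}&\emptyset&2&1
\end{array}
$$
There are empty squares, and any two labels share a square. Let $e_j(h)$ be the
excess of the $h$ lowest squares of column $j$, namely those with $i>11-h$.
Then $e_j(0)=0$, and the other values are:
$$
\begin{array}{c|rrrrrrrrrrr}
j\,\backslash\,h&1&2&3&4&5&6&7&8&9&10&11\\ \hline
12,13&1&2&2&3&3&2&1&1&1&1&1\\
14,15&1&2&1&1&1&1&1&1&1&1&1\\
16&-1&-2&-2&-2&-2&-2&-2&-2&-2&-2&-2\\
17,18&0&0&0&0&1&1&1&1&1&1&1\\
19,20&0&0&0&0&0&0&0&1&0&-1&-2
\end{array}
$$
The excess of $\Rect$ is $2+2-2+2-4=0$.

Let $A$ be an ideal with $\emptyset\neq A\subsetneq\Rect$. Then
$\Rect\setminus A$ consists of the $h_j$ lowest squares of each column $j$,
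where
$$
h_{12}\geq h_{13}\geq\cdots\geq h_{20},\qquad h_{12}>0,\qquad h_{20}<11.
$$
We show that its excess $\sum_je_j(h_j)$ is positive. If $h_{16}=0$, no term is
negative and $e_{12}(h_{12})\geq1$. Assume that $h_{16}>0$. Then the columns
$12$ to $16$ contribute at least $4-2=2$. If $h_{19}\leq9$, the remaining
columns contribute at least $0$. If $h_{19}\geq10$, the columns $17$ and $18$
contribute $2$, and the columns $19$ and $20$ contribute at least $-2-1$. In
all cases the sum is at least $1$. So $A$ has negative excess, and (c) holds.
\end{proof}

\subsection{Larger groups}

\begin{proof}[Proof of Corollary~\ref{cor:levi}]
Let $L$ be a standard Levi subgroup of type $A_{19}$. Denote by $\Phi^+$ and
$\Phi_L^+$ the sets of positive roots of $G$ and $L$, and by $w_0$ and
$w_{0,L}$ the longest elements of their Weyl groups. View the permutations of
Theorem~\ref{th:main} in the Weyl group of $L$, and set
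$\tilde w_1=w_0w_{0,L}w_1$. The inversion set of $\tilde w_1$ is the union of
that of $w_1$ and of the ideal $A=\Phi^+\setminus\Phi_L^+$.

In the initial position of $(\tilde w_1,w_2,w_3)$, each root of $A$ carries one
token, labelled $1$. On $\Phi_L^+$ we have the initial position of
$(w_1,w_2,w_3)$, which is transverse. The space $Q_1$ contains the
$B$-submodule spanned by $A$, so the position is transverse on $\Phi^+$. By
Lemma~\ref{lem:criterion}, $c(\tilde w_1,w_2,w_3)\neq0$.

By Lemma~\ref{lem:restrict}, a winning play would restrict to a winning play on
$\Phi_L^+$. An ideal of $\Phi^+$ meets $\Phi_L^+$ in an ideal of $\Phi_L^+$,
and a root which is a difference of two roots of $L$ is a root of $L$. The
restricted play would thus win the root game of $(w_1,w_2,w_3)$, which is
impossible.
\end{proof}

\section{Examples and remarks}

\subsection{The value of the coefficient}

\begin{rema}\label{rem:one}
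In Theorem~\ref{th:main} we have $c(w_1,w_2,w_3)=1$. Indeed, since $\Rect$ is
balanced, Richmond's formula \cite{Ric12} expresses this number as a product of
intersection numbers on $\Gr(11,20)$ and on the flag varieties of $U$ and $U'$.
In the last two, the inversion sets partition the positive roots, and in type
$A$ such a number is $1$ by \cite{Ric09}. The first is the
Littlewood--Richardson coefficient $c_{\lambda,\lambda}^\nu$ for
$$
\lambda=(7^3,4^3),\qquad \nu=(9^5,5^3,2^3).
$$
It is the dimension of a space of $\SL(U)$-invariant sections of a line bundle
on $X$. It is at most $1$ because $X$ has a dense orbit.
\end{rema}

\begin{rema}
The nonvanishing of $c_{\lambda,\lambda}^\nu$ can also be seen directly. The
following rows, listed from top to bottom, form a Littlewood--Richardson
tableau of shape $\nu/\lambda$ and content $\lambda$:
$$
11,\quad22,\quad33,\quad11144,\quad22255,\quad3,\quad11334,\quad22466,\quad
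33,\quad55,\quad66.
$$
\end{rema}

\subsection{Four permutations}\label{sec:four}

\begin{prop}
There are $w_1,w_2,w_3,w_4\in S_{11}$ such that $c(w_1,w_2,w_3,w_4)\neq0$ and
the root game, without merging, cannot be won.
\end{prop}

\begin{proof}
Take $s=4$, $m=1$, $n=11$ and $p=8$, so that $\Gamma$ has type $\tilde D_4$. We
describe the words by the sets $K_i=\{k\,:\,x_k(i)=1\}$:
$$
\{4\},\ \{4\},\ \{4\},\ \{2,3\},\ \{1,3\},\ \{3\},\ \{1,2\},\ \{1,2\}
\quad\big|\quad\{3\},\ \{1\},\ \{2,4\}.
$$
The square $(i,j)$ is an inversion of $x_k$ if and only if
$k\in K_i\setminus K_j$. This set has one element whenever $i<j$ lie in
different blocks of a half, which is (a).

Write $(d_0,d_1)$ for a symmetric dimension vector. We have $\dimv M_0=(1,0)$
and $\dimv M_1=(4,1)$. Then \eqref{eq:mesh} gives
$\dimv M_2=(3,1)=\mathbf d'$ and $\dimv M_3=(8,3)=\mathbf d$, which is (b).

The excess $e_j(h)$ of the $h$ lowest squares of column $j$ is:
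$$
\begin{array}{c|rrrrrrrr}
j\,\backslash\,h&1&2&3&4&5&6&7&8\\ \hline
9&1&2&1&1&1&1&1&1\\
10&0&0&0&0&1&1&1&1\\
11&0&0&0&1&1&0&-1&-2
\end{array}
$$
So $\Rect$ is balanced, and the square $(1,11)$ is empty. Let
$h_9\geq h_{10}\geq h_{11}$ with $h_9>0$ and $h_{11}<8$. If $h_{11}\leq6$, then
no $e_j(h_j)$ is negative and $e_9(h_9)\geq1$. If $h_{11}=7$, their sum is $1$.
This proves (c), and Theorem~\ref{th:obstruction} applies.
\end{proof}

\end{document}
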